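\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, hyperref, thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Norms}{\mathcal{N}}
\DeclareMathOperator{\val}{val}
\setlist[enumerate]{itemsep=0em}

\title{Forbidden immersions in group-labeled graphs\\ and the diameter of the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCarty, McFarland, and Wollan proved a structure theorem for graphs labeled by a finite group $\Gamma$ which forbid an immersion of a fixed $m$-edge labeled graph. Its parameter $t$ is quasi-polynomial in $|\Gamma|$. We prove the theorem with $t=\mathcal{O}(\min\{mD+|\Gamma|,\,mD\log|\Gamma|\})$, where $D$ is the largest diameter of a connected Cayley graph of $\Gamma$. We also show that $t\geq mD/4$ is necessary when $m\geq 6\log_2|\Gamma|$. So for every nontrivial finite group and all large $m$, the optimal parameter is $mD$ up to an absolute constant factor.
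\end{abstract}

\section{Introduction}

In a \emph{$\Gamma$-labeled graph}, each oriented edge carries an element of a group $\Gamma$, and reversing the edge inverts that element. An \emph{immersion} of one such graph in another represents its edges by edge-disjoint trails whose labels multiply to the correct values. One reason to study these immersions is their connection with vertex-minors, where the relevant groups are $\mathbb{Z}_2^d$; see~\cite{EMMPW}.

McCarty, McFarland, and Wollan~\cite{MMW} described the graphs which forbid a fixed $\Gamma$-labeled graph $(H,\gamma_H)$ as an immersion, for finite $\Gamma$. If $H$ has $n$ vertices, each incident to at most $k$ edges, then their structure has parameter $t=4kn|\Gamma|^{6+\lfloor\log_2|\Gamma|\rfloor}$. They asked whether a polynomial in $k$, $n$, and $|\Gamma|$ suffices. Their bound is still the one quoted in~\cite{EMMPW}, and we know of no published improvement.

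We show that the parameter is governed by the diameter of the group. The \emph{diameter} of $\Gamma$ is the least $D$ so that, for every generating set $S$, each element of $\Gamma$ is a product of at most $D$ elements of $S\cup S^{-1}$. The formal version of our result is Theorem~\ref{thm:main}.

\begin{thm}[Informal Statement]\label{thm:informal}
Let $\Gamma$ be a nontrivial finite group of diameter $D$, let $(H,\gamma_H)$ have $n$ vertices and $m\geq1$ edges, and let
\[
t=\min\{40mD+220|\Gamma|,\ 132mD\log_2|\Gamma|\}.
\]
Then every $2$-edge-connected $\Gamma$-labeled graph with no immersion of $(H,\gamma_H)$ can be shifted and then split along edge cuts of size at most $t$ so that each piece either:
\begin{enumerate}
\item has fewer than $n$ vertices, or
\item has all but at most $t$ of its edges labeled in a proper subgroup of $\Gamma$.
\end{enumerate}
\end{thm}

We prove a lower bound for every nontrivial finite group in Lemma~\ref{lem:lower}: if $m\geq6\log_2|\Gamma|$, then the theorem is false for $t<mD/4$, however many vertices the first outcome allows. Thus, with absolute implied constants,
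\[
\text{the optimal $t$ is $\Theta(mD)$ whenever } m\geq\max\{|\Gamma|/D,\ 6\log_2|\Gamma|\}.
\]
For $6\log_2|\Gamma|\leq m<|\Gamma|/D$ our bounds differ by a factor of $\mathcal{O}(\log|\Gamma|)$. We have not been able to decide whether $t=\mathcal{O}(mD)$ suffices for all $m$.

Since $D<|\Gamma|$ and $m\leq kn$, we always have $t=\mathcal{O}(kn|\Gamma|)$, which answers the question from~\cite{MMW}. For many groups the bound is far smaller. The group $\mathbb{Z}_2^d$ has diameter $d$, so here $t=\mathcal{O}(md^2)$, and $t=\Theta(md)$ for large $m$. A soluble group of exponent $e$ has diameter at most $e(4\log_2|\Gamma|)^8$ by a theorem of Eberhard, Maini, Sabatini, and Tracey~\cite{EMST}, so $t/m$ is polylogarithmic in $|\Gamma|$ when $e$ is bounded. By the lower bound, the same statement for non-abelian simple groups is equivalent to Babai's diameter conjecture~\cite{BabaiSeress}.

Earlier structure theorems for immersions are due to Wollan~\cite{Wollan} and to DeVos, McDonald, Mohar, and Scheide~\cite{DMMS} for unlabeled graphs, and to Churchley and Mohar~\cite{CM} for odd immersions. Like~\cite{MMW}, we start from Pap's theorem~\cite{Pap}, which supplies many disjoint circuits labeled outside of any one proper subgroup, and we finish by uncrossing edge cuts. The difficulty is to combine the circuits obtained for different subgroups. In~\cite{MMW} this is done along a chain of subgroups, at a multiplicative cost for each step.

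Our main new tool is Lemma~\ref{lem:connected}, which says that a suitable space of packings is highly connected in the topological sense. It lets us treat all subgroups at once with a fixed point theorem, and the length of a chain then enters only additively. The passage from connectivity to a simultaneous choice follows the topological Hall theorems of Aharoni and Haxell~\cite{AH} and Aharoni and Berger~\cite{AB}. The idea of deforming all packings towards a fixed one is inspired by Hatcher's flow on arc complexes~\cite{Hatcher}.

Section~\ref{sec:prelim} contains the definitions and the formal statement. Section~\ref{sec:packing} contains the topological argument. In Section~\ref{sec:finding} we round its fractional output to an immersion. In Section~\ref{sec:structure} we prove the lower bound and the structure theorem.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of~\cite{MMW}. Graphs are finite, and loops and parallel edges are allowed. For a vertex set $B$, the sets $\delta(B)$ and $E(B)$ consist of the edges with exactly one end and with both ends in $B$, respectively. We set $d(B)=|\delta(B)|$, and the \emph{degree} of $v$ is $d(\{v\})$. Two vertices are \emph{$k$-edge-connected} if no cut of size less than $k$ separates them. We write $a_+=\max\{a,0\}$.

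Throughout, $\Gamma$ is a nontrivial finite group and $D$ is its diameter. A \emph{seminorm} is a function $\ell:\Gamma\to\mathbb{R}_{\geq0}$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\leq\ell(g)+\ell(h)$. We write $\bar\ell$ for its average value. Averaging $\ell(g)\leq\ell(h)+\ell(h^{-1}g)$ over $h$ gives
\begin{equation}\label{eq:mean}
\max\ell\leq2\bar\ell.
\end{equation}

\subsection{Immersions}

A \emph{$\Gamma$-labeling} $\gamma$ assigns mutually inverse elements of $\Gamma$ to the two orientations of each edge. To \emph{shift} by $\alpha$ at $v$, we multiply the labels of oriented edges with tail $v$ by $\alpha$ on the left, and those with head $v$ by $\alpha^{-1}$ on the right. A \emph{shifting} of $\gamma$ is the result of a sequence of shifts. A \emph{trail} is a nonempty walk which repeats no edge, and its \emph{label} is the ordered product of the labels along it. A \emph{circuit at $x$} is a trail from $x$ to $x$. Shifting conjugates the labels of all circuits at $x$ by a common element.

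An \emph{immersion} of $(H,\gamma_H)$ into $(G,\gamma)$ consists of an injection $\varphi:V(H)\to V(G)$ and pairwise edge-disjoint trails, one for each edge of $H$. We require that there is a shifting of $\gamma$ under which the trail of each edge $\vec e$ from $u$ to $v$ goes from $\varphi(u)$ to $\varphi(v)$ and has label $\gamma_H(\vec e)$.

\subsection{The structure theorem}

A \emph{tree-cut decomposition} of $G$ is a tree together with a partition of $V(G)$ into possibly empty \emph{bags}, one for each node. Each edge of the tree determines an edge cut of $G$, and the \emph{adhesion} is the largest size of such a cut. The \emph{torso} of a bag is formed by deleting its node from the tree and, for each resulting component, identifying the vertices in the bags of that component to one \emph{new vertex}.

A \emph{certificate} for $B\subseteq V(G)$ is a pair $(X,\gamma')$, where $\delta(B)\subseteq X\subseteq\delta(B)\cup E(B)$ and $\gamma'$ is a shifting of $\gamma$ which labels $E(B)\setminus X$ within a proper subgroup. Its \emph{value} is $d(B)+2|X\cap E(B)|$. The \emph{value} $\val(B)$ of $B$ is the least value of a certificate for $B$.

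\begin{restatable}{thm}{maintheorem}\label{thm:main}
Let $\Gamma$ be a nontrivial finite group of diameter $D$, let $(H,\gamma_H)$ be a $\Gamma$-labeled graph with $n$ vertices and $m\geq1$ edges, and let
\[
t=\min\{40mD+220|\Gamma|,\ \lfloor132mD\log_2|\Gamma|\rfloor\}.
\]
Let $(G,\gamma)$ be a $2$-edge-connected $\Gamma$-labeled graph with no immersion of $(H,\gamma_H)$. Then $\gamma$ has a shifting $\gamma'$, and $G$ has a tree-cut decomposition of adhesion at most $t$, so that each bag $B$ satisfies at least one of the following.
\begin{enumerate}
\item We have $|B|\leq n-1$.
\item Some certificate for $B$ of the form $(X,\gamma')$ has value at most $t$.
\end{enumerate}
\end{restatable}

In the first outcome, the torso has at most $n-1$ vertices of degree more than $t$, and none of them is new. The corresponding number in \cite[Theorem~2.1]{MMW} is $n|\Gamma|$. The number $n-1$ in Theorem~\ref{thm:main} is best possible: take $n-1$ vertices, with many edges between each pair and many loops of every label at each vertex.

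\section{Packing paths for all subgroups at once}\label{sec:packing}

In this section $(W,\gamma)$ is a loopless $\Gamma$-labeled graph, and $A$ is a set of vertices of degree one, called \emph{terminals}. An \emph{$A$-path} is a path from one terminal to another. We identify sets of edges with spanning subgraphs. The goal is Theorem~\ref{thm:selection}, which finds a fractional family of $A$-paths whose labels are long in every seminorm.

For $k\geq-1$, a space is \emph{$k$-connected} if it is nonempty and, for $0\leq j\leq k$, every continuous map into it from the $j$-sphere extends over the $(j+1)$-ball. Every space is $k$-connected for $k\leq-2$. We use the following case of the gluing lemma; see~\cite[Section~10]{Bjorner}.
\begin{itemize}
\item[$(*)$] Attaching a cone over a $(k-1)$-connected subcomplex of a $k$-connected complex yields a $k$-connected complex.
\end{itemize}

Let $L$ be a simplicial complex on a finite ground set $E$, with $\emptyset\in L$. Suppose that we learn about an unknown set $F\subseteq E$ by adaptive queries of the form ``is $e\in F$?''. An unqueried element $e$ is \emph{irrelevant} if, for every $F'\subseteq E$ consistent with the answers so far, both or neither of $F'\cup\{e\}$ and $F'\setminus\{e\}$ are in $L$. The next lemma is a form of the decision tree method of Kahn, Saks, and Sturtevant~\cite{KSS} and Forman~\cite{Forman}.

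\begin{lemma}\label{lem:query}
Suppose that there is a query strategy which, for each $F\in L$, stops either with an irrelevant element or with at least $q$ positive answers. Then $L$ is $(q-2)$-connected.
\end{lemma}
\begin{proof}
Consider a position of the strategy with $j$ positive answers. Let $L'$ consist of the sets of unqueried elements which form a member of $L$ together with the $j$ positive elements. We show by backwards induction that if $L'$ has a member, then it is $(q-j-2)$-connected. If the strategy stops here, then $L'$ is a cone or $j\geq q$. Otherwise, let $L_0$ and $L_1$ be the families after a negative and a positive answer to the next query. Then $L_1\subseteq L_0$. If $L_1$ has no member, then $L'=L_0$. If it has one, then $L'$ is $L_0$ with a cone attached over $L_1$, and $(*)$ applies.
\end{proof}

Now we define the space of packings. Given a subgroup $K$ and a positive integer $N$, let $Q(K,N)$ be the set of all $y\in[0,1]^{E(W)}$ so that
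\begin{enumerate}
\item the support of $y$ is a forest, and
\item at least $N$ components of this forest contain an $A$-path which is labeled outside of $K$ and has $y_e=1$ on all of its edges.
\end{enumerate}
Note that $Q(K',N)\subseteq Q(K,N)$ when $K\subseteq K'$.

\begin{lemma}\label{lem:connected}
Let $q$ be a positive integer. If $W$ has $N+q$ vertex-disjoint $A$-paths labeled outside of $K$, then $Q(K,N)$ is $(q-1)$-connected.
\end{lemma}
\begin{proof}
Set $Q=Q(K,N)$. Vertices of the cube correspond to edge sets, and faces correspond to intervals $[T^-,T^+]$ of edge sets. Call a component of $T^+$ \emph{good} if it contains an $A$-path which is labeled outside of $K$ and lies in $T^-$. The relative interior of the face lies in $Q$ if $T^+$ is a forest with at least $N$ good components, and is disjoint from $Q$ otherwise. This condition passes to subfaces, so $Q$ is a subcomplex of the cube.

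Let $P_1,\dots,P_{N+q}$ be the given paths, and let $P$ be the union of their edge sets. Then $P$ is a vertex of $Q$. Following Bestvina and Brady~\cite{BB}, we build $Q$ from this point by adding its other vertices $T$ in increasing order of $|T\triangle P|$, each together with the faces of $Q$ in which it is the vertex farthest from $P$. These faces have the form
\[
[T^-,T^+]=[T\setminus F,\ T\cup F]\qquad\text{with }F\subseteq T\triangle P.
\]
Let $L$ be the simplicial complex of all $F\subseteq T\triangle P$ for which this face lies in $Q$. Adding these faces attaches a cone with apex $T$ over a copy of $L$. So by $(*)$ it suffices to prove that $L$ is $(q-2)$-connected for each vertex $T\neq P$ of $Q$. We use Lemma~\ref{lem:query}, and we may assume that no edge is irrelevant before the first query. Set $R=T\setminus P$. An edge of $R$ is \emph{kept} if it is not in $F$.

Walk along some $P_i$ from one of its ends, and suppose that we come to an edge $e\notin T$ without having visited a vertex incident to $R$. Then $e$ is the only edge of $T\cup P$ which leaves the set of visited vertices, and this set contains just one terminal. So adding $e$ to $T^+$ neither creates a cycle nor changes the number of good components, and $e$ is irrelevant. Hence this never happens. It follows that each $P_i$ either has no vertex incident to $R$ and is a component of $T$, or has both ends in components of $T$ which contain edges of $R$. In the first case we call $P_i$ \emph{untouched}. In particular $R\neq\emptyset$, since $T\neq P$.

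Let $u$ be the number of untouched paths. They are good components of $T^+$ for every $F$. Thus $u<N$, as otherwise the edges of $R$ would be irrelevant. Let $T_1,\dots,T_c$ be the components of $T$ which contain edges of $R$. Each $T_j$ contains at least two terminals, as otherwise its edges in $R$ would lie on no $A$-path of $T$ and would be irrelevant. No $T_j$ contains a whole path $P_i$, as otherwise its component of $T^+$ would always be good, and again its edges in $R$ would be irrelevant. So if $T_1,\dots,T_c$ contain $a$ terminals in total, then
\begin{equation}\label{eq:count}
a-c\geq a/2\geq N+q-u.
\end{equation}
The \emph{segments} are the components of $T\cap P$ inside $T_1,\dots,T_c$, including those with one vertex. Each segment contains at most one terminal.

The strategy has three phases. In the first phase we query all edges of $P\setminus T$, which determines $T^+$. In the second phase we begin by marking each segment which contains a terminal. While some unqueried edge of $R$ joins a marked segment to an unmarked one, we query it, and if it is kept we mark the latter segment. Let $R_0$ be the set of edges found to be kept in this phase, and let $T_0=(T\cap P)\cup R_0$. Each marked vertex $v$ is connected in $T_0$ to exactly one terminal. Let $\alpha_v$ be the label of the path in $T_0$ from that terminal to $v$. Deleting $R\setminus R_0$ from $T_1,\dots,T_c$ separates all $a$ terminals, so by~\eqref{eq:count},
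\begin{equation}\label{eq:rest}
|R\setminus R_0|\geq N+q-u.
\end{equation}

Call an edge $\vec e$ of $T$ from a marked vertex $v$ to a marked vertex $w$ a \emph{conflict} if $\alpha_v\gamma(\vec e)\alpha_w^{-1}\notin K$. This does not depend on the orientation, and every conflict is in $R\setminus R_0$. We claim that, for every $F$ consistent with the answers so far, a component of $T^+$ other than an untouched path is good if and only if it contains a kept conflict. Indeed, no edge of $T^-$ joins a marked vertex to an unmarked one. So an $A$-path of $T^-$ in such a component has only marked vertices, and its label is the product of the elements $\alpha_v\gamma(\vec e)\alpha_w^{-1}$ along it. If this label is outside of $K$, then the path contains a conflict. Conversely, since $T$ is a forest, the ends of a conflict lie in different components of $T_0$. So a kept conflict extends through $T_0$ to an $A$-path of $T^-$ labeled outside of $K$. This proves the claim.

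In the third phase we query the remaining edges of $R$ one at a time, and stop as soon as some edge is irrelevant. Suppose that $F\in L$ and that all edges get queried. Consider an edge found to be kept in this phase. It was not irrelevant just before its query. So by the claim it is a conflict, its component of $T^+$ contained no conflict already known to be kept, and fewer than $N-u$ components did contain one. Hence at most $N-u$ edges of $R\setminus R_0$ are kept. By~\eqref{eq:rest}, there were at least $q$ positive answers.
\end{proof}

A \emph{transversal} of a forest $T$ in $W$ is a set of $A$-paths which lie in distinct components of $T$. Its \emph{profile} is the vector in $\mathbb{R}^\Gamma$ which counts its paths of each label. We are ready for the main result of this section. The parameter $r$ holds back some paths for use in rounding.

\begin{thm}\label{thm:selection}
Let $N>r\geq0$ be integers. Suppose that for each proper subgroup $K$ of $\Gamma$, there are $N+\lfloor\log_2|\Gamma|\rfloor$ vertex-disjoint $A$-paths labeled outside of $K$. Then there exist a forest $T$ in $W$, a convex combination $\nu$ of profiles of transversals of $T$ of size $N$, and a real number $\theta\geq0$ so that $\sum_{s\in\Gamma}\min\{\nu(s),\theta\}=r$ and
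\[
\sum_{s\in\Gamma}(\nu(s)-\theta)_+\,\ell(s)\ \geq\ \frac{N-r}{D}\,\bar\ell\qquad\text{for every seminorm }\ell.
\]
\end{thm}
\begin{proof}
Let $\Delta$ be the simplicial complex whose simplices are the chains of proper subgroups of $\Gamma$, where the trivial subgroup is allowed. Its dimension is less than $\lfloor\log_2|\Gamma|\rfloor$. There is a continuous map $\psi:\Delta\to[0,1]^{E(W)}$ which sends each simplex with least member $K$ into $Q(K,N)$. Indeed, we can define $\psi$ on the simplices in order of dimension. The boundary of such a simplex is already mapped into $Q(K,N)$, and the map extends by Lemma~\ref{lem:connected}.

Let $\Norms$ be the set of seminorms with $\bar\ell=1$. It is nonempty, compact, and convex. For $\ell\in\Norms$ and $\sigma$ in the interval $I=[1,1+1/|\Gamma|]$, let $K_\ell(\sigma)$ be the subgroup generated by $\{s:\ell(s)\leq\sigma/D\}$. This subgroup is proper, since otherwise $\max\ell\leq\sigma$ and $\bar\ell\leq(1-1/|\Gamma|)\sigma<1$. Let $\chi(\ell)\in\Delta$ be the point whose barycentric coordinate at $K$ is the proportion of $\sigma\in I$ with $K_\ell(\sigma)=K$. The map $\chi$ is continuous, because $K_\ell(\sigma)=K_{\ell'}(\sigma)$ unless $\sigma/D$ lies between $\ell(s)$ and $\ell'(s)$ for some $s$.

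Set $y(\ell)=\psi(\chi(\ell))$, so that $y(\ell)\in Q(K_\ell(1),N)$. Then the support of $y(\ell)$ has a transversal $\mathcal{P}_\ell$ of size $N$ so that each $P\in\mathcal{P}_\ell$ satisfies $\ell(\gamma(P))>1/D$ and has $y_e(\ell)=1$ on all of its edges. Let $T(\ell)$ be the forest $\{e:y_e(\ell)>1/2\}$. Each $\ell_0\in\Norms$ has an open neighborhood on which
\[
\|y(\ell)-y(\ell_0)\|_\infty<1/2\qquad\text{and}\qquad\ell(\gamma(P))>1/D\ \text{ for all }P\in\mathcal{P}_{\ell_0}.
\]
For $\ell$ in this neighborhood, $T(\ell)$ contains the paths of $\mathcal{P}_{\ell_0}$ and is contained in the support of $y(\ell_0)$. So $\mathcal{P}_{\ell_0}$ is a transversal of $T(\ell)$. Cover $\Norms$ by finitely many such neighborhoods, and average the corresponding profiles with a subordinate partition of unity. This gives a continuous map $\ell\mapsto\nu_\ell$, where $\nu_\ell$ is a convex combination of profiles of transversals of $T(\ell)$ of size $N$, and is supported on $\{s:\ell(s)>1/D\}$.

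The function $\theta\mapsto\sum_s\min\{\nu_\ell(s),\theta\}$ increases strictly from $0$ until it reaches $N$. So it equals $r$ at a unique $\theta_\ell\in[0,N]$, and $\theta_\ell$ is continuous in $\ell$ by uniqueness and compactness. Set $c_\ell(s)=(\nu_\ell(s)-\theta_\ell)_+$. The entries of $c_\ell$ sum to $N-r$, and so $\langle c_\ell,\ell\rangle\geq(N-r)/D$.

We finish with the standard argument for variational inequalities~\cite{HS}. The map which sends $\ell$ to the point of $\Norms$ nearest to $\ell-c_\ell$ is continuous, so it has a fixed point $\ell^*$ by Brouwer's theorem. As $\ell^*$ is the point of $\Norms$ nearest to $\ell^*-c_{\ell^*}$, we have
\[
\langle c_{\ell^*},\ell\rangle\geq\langle c_{\ell^*},\ell^*\rangle\geq(N-r)/D\qquad\text{for all }\ell\in\Norms.
\]
By scaling, $T(\ell^*)$, $\nu_{\ell^*}$, and $\theta_{\ell^*}$ are as required.
\end{proof}

\section{Finding an immersion}\label{sec:finding}

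In this section we prove the local structure theorem, Theorem~\ref{thm:local}. We first give two ways to pass from inequalities for seminorms to products with prescribed values. They are responsible for the two bounds in Theorem~\ref{thm:main}.

Given nonempty sets $S_1,\dots,S_p\subseteq\Gamma$ and $J\subseteq[p]$, let $\Pi(J)$ be the set of all products, in any order, which use at most one factor from $S_i$ for each $i\in J$ and no other factors. The empty product is included. The next proof combines the Margulis--Russo formula~\cite{Russo} with the usual averaging argument for expansion in groups; see~\cite{BabaiSzegedy}.

\begin{lemma}\label{lem:random}
Let $q$ be a positive integer, and suppose that
\[
\sum_{i=1}^p\max_{s\in S_i}\ell(s)\geq8q\,\bar\ell\,\log_2|\Gamma|\qquad\text{for every seminorm }\ell.
\]
Then there are $q$ pairwise disjoint sets $J\subseteq[p]$ with $|\Pi(J)|>|\Gamma|/2$.
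\end{lemma}
\begin{proof}
Call $J$ \emph{small} if $|\Pi(J)|\leq|\Gamma|/2$. Let $f(J)=\log_2|\Pi(J)|$ and $\partial_if(J)=f(J\cup\{i\})-f(J\setminus\{i\})$. Fix $J$ and set $B=\Pi(J)$. Then $\ell(s)=|Bs\setminus B|/|B|$ is a seminorm with values in $[0,1]$ and with $\bar\ell=1-|B|/|\Gamma|$.

We claim that $\ell(s)\leq\partial_if(J)$ for all $s\in S_i$. Let $B^-=\Pi(J\setminus\{i\})$ and $B^+=\Pi(J\cup\{i\})$, so that $B^-\cup B^-s\subseteq B^+$. If $i\notin J$, then $\partial_if(J)\geq\log_2(1+\ell(s))\geq\ell(s)$. If $i\in J$, then $Bs\setminus B\subseteq(B^+\setminus B^-)s$, and so $\ell(s)\leq1-|B^-|/|B^+|\leq\partial_if(J)$. This proves the claim. Hence $\sum_i\partial_if(J)\geq4q\log_2|\Gamma|$ whenever $J$ is small.

Let $J_\rho$ contain each index independently with probability $\rho$, and set $\rho_0=1/(2q)$. The derivative of $\mathbb{E}f(J_\rho)$ is $\mathbb{E}\sum_i\partial_if(J_\rho)$. Since $f$ is increasing and subsets of small sets are small,
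\[
\log_2|\Gamma|\geq\int_0^{\rho_0}\mathbb{E}\sum_i\partial_if(J_\rho)\,d\rho\geq\rho_0\cdot4q\log_2|\Gamma|\cdot\Pr[J_{\rho_0}\text{ is small}].
\]
So $J_{\rho_0}$ is small with probability at most $1/2$. Now assign each index independently and uniformly to one of $2q$ classes. The expected number of classes which are not small is at least $q$.
\end{proof}

A \emph{word} is a possibly empty sequence of formal letters $s^{+1}$ and $s^{-1}$ with $s\in\Gamma$, and its \emph{value} is their product. Both letters count as a \emph{use} of $s$. The second rounding lemma has only additive losses. Its last step is the iterated rounding of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:rounding}
Let $b$ and $m$ be positive integers, and let $\mu:\Gamma\to\mathbb{Z}_{\geq0}$. Suppose that $\sum_s\min\{\mu(s),b\}\geq26|\Gamma|$ and that
\[
\sum_{s\in\Gamma}(\mu(s)-3b/2)_+\,\ell(s)\geq m\max\ell\qquad\text{for every seminorm }\ell.
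\]
Then for any $g_1,\dots,g_m\in\Gamma$, there are words with values $g_1,\dots,g_m$ which together use each $s$ at most $\mu(s)$ times.
\end{lemma}
\begin{proof}
Let $c(s)=(\mu(s)-3b/2)_+$, and let $U$ be the support of $c$. The \emph{reserve} is the multiset with $\min\{\mu(s),b\}$ copies of each $s$. If $z$ is its size, then $z\geq26|\Gamma|$ and $|U|\leq z/b$. The set $U$ generates $\Gamma$, as we see by taking $\ell$ to be the indicator function of $\Gamma\setminus\langle U\rangle$.

First we find a fractional solution. For each $j$, we seek nonnegative weights with sum $1$ on the words over $U$ with value $g_j$ and length less than $|\Gamma|$. The \emph{load} of $s\in U$ is its weighted number of uses, summed over all $j$, and we require it to be at most $c(s)$. If no such weights exist, then Farkas' lemma gives costs $\omega:U\to\mathbb{R}_{\geq0}$ with $\sum_j\ell(g_j)>\sum_{s\in U}c(s)\omega(s)$, where $\ell(g)$ is the least cost of a word over $U$ with value $g$. But $\ell$ is a seminorm and $\ell\leq\omega$ on $U$, which contradicts the hypothesis. So solutions exist, and a basic one has at most $m+|U|$ nonzero weights. Call a word \emph{fractional} if its weight is strictly between $0$ and $1$; words for different indices $j$ are regarded as different. An index with a fractional word has at least two. So there are at most $2|U|\leq2z/b$ fractional words.

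Next we shorten the fractional words, one at a time. We replace a word by a shortest word of the same value which can be formed from its own letters and the unspent items of the reserve, each taken at most once and with either sign. The reserve items which are taken become spent. We claim that the new word has length $k<b/4$. By induction, the earlier words spent at most $(2z/b)(b/4)=z/2$ items. The values $p_0,\dots,p_k$ of the prefixes of the new word are distinct, so $k<|\Gamma|$. Thus at least $12|\Gamma|$ items are still unspent, and they include a set $S$ of at least $12|\Gamma|/b$ distinct elements. If $p_is=p_js'$ with $s,s'\in S$ and $j\geq i+3$, then $s\neq s'$, and we could replace letters $i+1,\dots,j$ by $s(s')^{-1}$. So the sets $p_0S,p_3S,p_6S,\dots$ are pairwise disjoint, and $k<3|\Gamma|/|S|\leq b/4$, as claimed. Reserve items are not counted in the loads, so no load has increased.

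Finally we round. Call $s\in U$ \emph{active} if the currently fractional words use it more than $b/2$ times in total. If there are $f\geq1$ fractional words, then fewer than $f/2$ elements are active, and at most $f/2$ indices have fractional words. So there is a nonzero direction in which we can move the $f$ fractional weights while preserving the total weight of each index and the load of each active element. We move until some weight becomes $0$ or $1$, and repeat. An inactive element stays inactive, and its load afterwards increases by at most $b/2$ in total. At the end each index has one word of weight $1$. Including the reserve, these words use each $s\in U$ at most $c(s)+b/2+b=\mu(s)$ times. Elements outside of $U$ are taken only from the reserve.
\end{proof}

We also need to join the branch vertices to the terminals without destroying many $A$-paths. The following standard rerouting argument takes the place of \cite[Lemma~4.3]{MMW}. Here $W$ and $A$ are as in Section~\ref{sec:packing}.

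\begin{lemma}\label{lem:linking}
Let $T$ be a forest in $W$, and suppose that $W$ has $k$ vertex-disjoint paths from given vertices $v_1,\dots,v_k$ to $A$. Then these paths can be chosen to meet at most $k$ of the components of $T$ which contain terminals.
\end{lemma}
\begin{proof}
Choose the paths with as few edges outside of $T$ as possible. Suppose that a component $C$ of $T$ contains a terminal $a$ and meets a path, but contains the last vertex of no path. Take a shortest path in $C$ from $a$ to a vertex $v$ on one of the paths, and reroute that path from $v$ to $a$. The discarded part leaves $C$, so it has an edge outside of $T$. This contradicts our choice.
\end{proof}

The paths required by Theorem~\ref{thm:selection} come from the next lemma, which is implicit in the proof of \cite[Lemma~5.3]{MMW}.

\begin{lemma}\label{lem:EP}
Let $(G,\gamma)$ be $2$-edge-connected, let $x\in V(G)$, let $K$ be a proper subgroup of $\Gamma$, and let $M$ be a positive integer. Then either there are $M$ edge-disjoint circuits at $x$ labeled outside of $K$, or some set containing $x$ has value at most $4(M-1)$.
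\end{lemma}
\begin{proof}
Suppose that the circuits do not exist. By Corollary~3.2 and Lemma~3.3 of~\cite{MMW}, which rest on Pap's theorem~\cite{Pap}, there is a set $X$ of at most $2(M-1)$ edges so that, after shifting, the maximal connected bridgeless subgraph of $G\setminus X$ containing $x$ is labeled in $K$. Let $B$ be its vertex set. Then $\val(B)$ is at most $|\delta(B)\setminus X|$ plus the number of ends of edges of $X$ in $B$. The edges of $\delta(B)\setminus X$ are bridges of $G\setminus X$, and they cut off pairwise disjoint sets from $B$. Each of these sets contains an end of an edge of $X$, because $G$ has no bridge. So $\val(B)\leq2|X|$.
\end{proof}

We can now prove the local theorem. It allows the branch vertices to be prescribed.

\begin{thm}\label{thm:local}
Let $\Gamma$, $(H,\gamma_H)$, $m$, and $t$ be as in Theorem~\ref{thm:main}, and let $(G,\gamma)$ be a $2$-edge-connected $\Gamma$-labeled graph. Let $\varphi:V(H)\to V(G)$ be an injection whose values are pairwise $2m$-edge-connected, and let $x$ be one of these values. Then at least one of the following holds.
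\begin{enumerate}
\item The map $\varphi$ extends to an immersion of $(H,\gamma_H)$ into $(G,\gamma)$.
\item Some set containing $x$ has value at most $t$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that the second outcome fails. According to which term attains the minimum in the definition of $t$, choose parameters as follows.
\begin{enumerate}[label=(\alph*)]
\item If $t=40mD+220|\Gamma|$, let $r=54|\Gamma|+4m$ and $N=6mD+r$.
\item Otherwise, let $r=0$ and $N=\lceil32mD\log_2|\Gamma|\rceil$.
\end{enumerate}
In both cases $M=N+\lfloor\log_2|\Gamma|\rfloor$ satisfies $4(M-1)\leq t$. So by Lemma~\ref{lem:EP}, for each proper subgroup $K$ there are $M$ edge-disjoint circuits at $x$ labeled outside of $K$. We may assume that they do not pass through $x$ internally: split each circuit at its visits to $x$, and keep a part labeled outside of $K$.

We use a variant of the auxiliary graph from \cite[Corollary~3.2]{MMW}. Form $W$ from a matching with one edge for each edge of $G$, labeled as in $G$. For each vertex $v\neq x$, join all pairs of matching ends which correspond to $v$ by new edges of label $1$. Let $A$ be the set of ends which correspond to $x$; these have degree one. Edge-disjoint trails of $G$ which do not pass through $x$ internally give vertex-disjoint paths of $W$. Conversely, vertex-disjoint nontrivial paths of $W$ which end in $A$ give edge-disjoint trails of $G$ which end at $x$. Labels are preserved in both directions. So Theorem~\ref{thm:selection} applies and yields $T$, $\nu$, and $\theta$.

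By Menger's theorem, $G$ has edge-disjoint paths to $x$, one from $\varphi(v)$ for each end $v$ of each edge of $H$ with $\varphi(v)\neq x$. (A loop has two ends.) Transfer them to $W$ and apply Lemma~\ref{lem:linking}. Call a component of $T$ \emph{spoiled} if it contains a terminal and meets one of the resulting paths. For each loop of $H$ at $\varphi^{-1}(x)$, take an $A$-path in one further component of $T$, and call that component spoiled too. This is possible since $N\geq2m$. At most $2m$ components are spoiled in total.

Orient each edge $e$ of $H$. We now have a trail $P_e$ from the image of its tail to $x$ and a trail $P_e'$ from $x$ to the image of its head, where at most one of the two is empty, and all of these trails are edge-disjoint. Set
\[
g_e=\gamma(P_e)^{-1}\gamma_H(\vec e)\gamma(P_e')^{-1}.
\]
It suffices to write the $m$ elements $g_e$ as products of labels of $A$-paths, where all of the paths used lie in distinct unspoiled components of $T$. Inserting the corresponding circuits between $P_e$ and $P_e'$ then gives the immersion.

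Consider case (a). For each $S\subseteq\Gamma$, at least $\sum_{s\in S}\nu(s)$ components of $T$ contain an $A$-path with label in $S$, because this holds for the profile of every transversal. So by Hall's theorem, $T$ has a transversal with profile $\lfloor\nu\rfloor$. Discarding its paths in spoiled components leaves a profile $\mu=\lfloor\nu\rfloor-\eta$, where $\eta\geq0$ and $\sum_s\eta(s)\leq2m$. Let $b=\lceil\theta/2\rceil$. Then
\[
\sum_s\min\{\mu(s),b\}\geq r/2-|\Gamma|-2m=26|\Gamma|.
\]
Since $\theta\geq r/|\Gamma|\geq54$, we have $3b/2\leq\theta-1$. Thus $(\mu(s)-3b/2)_+\geq(\nu(s)-\theta)_+-\eta(s)$. By~\eqref{eq:mean}, every seminorm $\ell$ therefore satisfies
\[
\sum_s(\mu(s)-3b/2)_+\,\ell(s)\geq6m\bar\ell-2m\max\ell\geq m\max\ell.
\]
Lemma~\ref{lem:rounding} gives the required products, where an inverse letter means that a path is reversed.

Now consider case (b). Let $S_1,\dots,S_p$ be the sets of labels of $A$-paths in the components of $T$ which contain an $A$-path. For every seminorm $\ell$,
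\[
\sum_i\max_{s\in S_i}\ell(s)\geq\sum_s\nu(s)\ell(s)\geq32m\,\bar\ell\,\log_2|\Gamma|.
\]
By Lemma~\ref{lem:random}, there are $4m$ disjoint sets $J$ with $|\Pi(J)|>|\Gamma|/2$. At least $2m$ of them avoid the spoiled components. Assign two of these, say $J$ and $J'$, to each edge $e$. The sets $\Pi(J)$ and $g_e\Pi(J')^{-1}$ intersect, so $g_e\in\Pi(J)\Pi(J')$, as required.
\end{proof}

\section{Proving the structure theorem}\label{sec:structure}

In this section we prove Theorem~\ref{thm:main} and the lower bound, beginning with the latter. The lower bound applies to both Theorem~\ref{thm:main} and \cite[Theorem~2.1]{MMW}, for every number $n$ of vertices. Taking $n=1$ covers all $m\geq6\log_2|\Gamma|$.

\begin{lemma}\label{lem:lower}
Let $n$, $p$, and $k\geq6\log_2|\Gamma|$ be positive integers, let $m=kn$, and let $H$ consist of $n$ vertices with $k$ loops at each. Then there exist a $\Gamma$-labeling $\gamma_H$, not depending on $p$, and a $2$-edge-connected $\Gamma$-labeled graph $(G,\gamma)$ with no immersion of $(H,\gamma_H)$ so that the following holds. Every tree-cut decomposition of $G$ has a bag of value at least $mD/4$ whose torso has a new vertex of degree at least $mD$ or has more than $p$ vertices of degree at least $mD$.
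\end{lemma}
\begin{proof}
Let $S=\{s_1,\dots,s_a\}$ be a generating set whose word length $\ell$ has maximum $D$. By~\eqref{eq:mean}, $\bar\ell\geq D/2$. Choose $g_1,\dots,g_k\in\Gamma$ independently and uniformly. For fixed $h$, Hoeffding's inequality shows that $\sum_j\ell(h^{-1}g_jh)\leq kD/4$ with probability at most $e^{-k/8}<1/|\Gamma|$. So we can choose these elements so that
\begin{equation}\label{eq:long}
\sum_{j=1}^k\ell(h^{-1}g_jh)>kD/4\qquad\text{for all }h\in\Gamma.
\end{equation}
Label the loops at each vertex of $H$ by $g_1,\dots,g_k$.

To form $G$, join a vertex $x$ to each of $p$ other vertices by $mD$ parallel edges of label $1$, and attach $q=\lfloor mD/4\rfloor$ \emph{ladders} which share only $x$. A ladder consists of two paths $xu_1\dots u_a$ and $xv_1\dots v_a$ whose edges have label $1$, together with a \emph{rung} of label $s_i$ from $u_i$ to $v_i$ for each $i$. Each ladder is $2$-edge-connected, and so is $G$.

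Suppose that $(H,\gamma_H)$ has an immersion. The vertices $u_i$ and $v_i$ have degree at most three, so they are not images of vertices of $H$. For the same reason, a trail of the immersion which enters a ladder follows a cycle back to $x$. This cycle contains exactly one rung, and it uses both edges of the ladder at $x$. So each ladder is entered at most once in total, and a circuit with $\gamma$-label $g$ enters at least $\ell(g)$ ladders. By~\eqref{eq:long}, the immersion needs more than $nkD/4\geq q$ ladders, a contradiction.

Now let $B$ be the bag containing $x$ in some tree-cut decomposition, and let $(X,\gamma')$ be a certificate for $B$. A ladder which is not contained in $B$ has at least two edges in $\delta(B)$. A ladder which is contained in $B$ has an edge in $X$, since the $\gamma'$-labels of its circuits at $x$ include a conjugate of $S$. So $\val(B)\geq2q\geq mD/4$, where we use $mD\geq6$. Finally, either $B$ contains all $p$ vertices joined to $x$ by $mD$ edges, or the torso has a new vertex of degree at least $mD$.
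\end{proof}

To prove the structure theorem, we uncross the sets given by Theorem~\ref{thm:local}. The following lemma is a variant of \cite[Lemma~5.4]{MMW}.

\begin{lemma}\label{lem:uncross}
Let $(G,\gamma)$ be a $\Gamma$-labeled graph, and suppose that each vertex of $Z\subseteq V(G)$ lies in a set of value at most $t$. Then $Z$ is covered by a family $\C$ of pairwise disjoint nonempty sets of value at most $t$ so that
\[
\min\{d(Y\cup C),d(Y\setminus C)\}\leq d(Y)\qquad\text{for all }C\in\C\text{ and }Y\subseteq V(G).
\]
\end{lemma}
\begin{proof}
If $C'\subseteq C$ and $d(C')\leq d(C)$, then $\val(C')\leq\val(C)$. We also use the standard inequalities
\[
d(C)+d(Y)\geq d(C\cap Y)+d(C\cup Y),\qquad d(C)+d(Y)\geq d(C\setminus Y)+d(Y\setminus C).
\]
Cover $Z$ by sets of value at most $t$ with the least total size. If two of them intersected, then by the second inequality we could remove the intersection from one of them. So a cover by disjoint nonempty sets of value at most $t$ exists. Let $\C$ be such a cover with as many members as possible. If the conclusion fails for $C$ and $Y$, then $C\cap Y$ and $C\setminus Y$ are nonempty, and the two inequalities give $d(C\cap Y)<d(C)$ and $d(C\setminus Y)<d(C)$. Replacing $C$ by these two sets contradicts the choice of $\C$.
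\end{proof}

It remains to assemble the decomposition, which we do with a Gomory--Hu tree~\cite{GH}. This is a tree on the vertex set of a graph so that, for any two vertices, the smallest of the cuts determined by the tree edges between them is a minimum cut separating them. We restate the theorem before proving it.

\maintheorem*

\begin{proof}
Being $(t+1)$-edge-connected is an equivalence relation on $V(G)$. Let $Z$ be the union of its classes of size at least $n$. Since $t\geq2m$, Theorem~\ref{thm:local} shows that each vertex of $Z$ lies in a set of value at most $t$. Let $\C$ be given by Lemma~\ref{lem:uncross}. A certificate for a set depends only on the shifts inside that set, and the members of $\C$ are disjoint. So a single shifting $\gamma'$ gives certificates of value at most $t$ for all of them.

Form $G'$ by identifying each $C\in\C$ to a vertex $v_C$. In a Gomory--Hu tree of $G'$, contract every edge whose cut has size more than $t$. This gives a tree-cut decomposition of $G'$ of adhesion at most $t$, in which the vertices of each bag are pairwise $(t+1)$-edge-connected in $G'$. Each $v_C$ has degree at most $t$, so it forms a bag by itself. Replacing each $v_C$ by $C$ gives a tree-cut decomposition of $G$ with the same adhesion, and the bags in $\C$ satisfy the second outcome.

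Let $B$ be any other bag. Suppose that a cut $\delta(Y)$ of $G$ of size at most $t$ separates two vertices of $B$. By Lemma~\ref{lem:uncross}, we can move each $C\in\C$ in turn entirely into or out of $Y$ without increasing $d(Y)$. The result is a cut of $G'$ of size at most $t$ which separates the same two vertices, a contradiction. So $B$ lies in one equivalence class. It is disjoint from $Z$, and hence $|B|\leq n-1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.} 358 (2006), 4895--4917.

\bibitem{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem{BabaiSeress} L.~Babai and \'A.~Seress. On the diameter of permutation groups. \emph{European J. Combin.} 13 (1992), 231--243.

\bibitem{BabaiSzegedy} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.} 1 (1992), 1--11.

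\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BB} M.~Bestvina and N.~Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.} 129 (1997), 445--470.

\bibitem{Bjorner} A.~Bj\"orner. Topological methods. In \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{CM} R.~Churchley and B.~Mohar. A submodular measure and approximate Gomory--Hu theorem for packing odd trails. In \emph{Proceedings of SODA}, 2018.

\bibitem{DMMS} M.~DeVos, J.~McDonald, B.~Mohar, and D.~Scheide. A note on forbidding clique immersions. \emph{Electron. J. Combin.} 20(3) (2013), P55.

\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini, and G.~Tracey. Diameter bounds for arbitrary finite groups and applications. arXiv:2604.15303, 2026.

\bibitem{EMMPW} I.~Eleftheriadis, R.~McCarty, C.~McFarland, E.~Protopapas, and P.~Wollan. Full immersions in Eulerian group-labeled graphs. arXiv:2610.40132, 2026.

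\bibitem{Forman} R.~Forman. Morse theory and evasiveness. \emph{Combinatorica} 20 (2000), 489--504.

\bibitem{GH} R.~E.~Gomory and T.~C.~Hu. Multi-terminal network flows. \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{HS} P.~Hartman and G.~Stampacchia. On some non-linear elliptic differential-functional equations. \emph{Acta Math.} 115 (1966), 271--310.

\bibitem{Hatcher} A.~Hatcher. On triangulations of surfaces. \emph{Topology Appl.} 40 (1991), 189--194.

\bibitem{KSS} J.~Kahn, M.~Saks, and D.~Sturtevant. A topological approach to evasiveness. \emph{Combinatorica} 4 (1984), 297--306.

\bibitem{MMW} R.~McCarty, C.~McFarland, and P.~Wollan. The structure of group-labeled graphs forbidding an immersion. arXiv:2603.08820, 2026.

\bibitem{Pap} G.~Pap. Packing non-returning $A$-paths. \emph{Combinatorica} 27 (2007), 247--251.

\bibitem{Russo} L.~Russo. On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 229--237.

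\bibitem{Wollan} P.~Wollan. The structure of graphs not admitting a fixed immersion. \emph{J. Combin. Theory Ser. B} 110 (2015), 47--66.

\end{thebibliography}

\end{document}
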